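\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\BMO}{\textnormal{BMO}}
\newcommand{\VMO}{\textnormal{VMO}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Traces and linear extension for $\BMO_\rho$]{Traces and linear extension operators for functions of prescribed mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\BMO_\rho(X)$ consist of the functions on a doubling metric measure space $X$ whose mean oscillation on balls of radius $r$ is $O(\rho(r))$. For every modulus $\rho$ and every measurable set $E$, we characterize the restrictions of these functions to $E$. This solves an extension problem studied by Holden and covers the whole range between the theorems of Wolff and McShane. In $\R^n$, for regular $\rho$, we also characterize the sets from which the extension can be chosen linear. All sets have this property if and only if $\int_0^r\rho(s)\,ds/s\lesssim\rho(r)$.
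\end{abstract}

\maketitle

\section{Introduction}

Call $\rho:(0,\infty)\to(0,\infty)$ a \emph{modulus} if $\rho(r)$ is nondecreasing and $\rho(r)/r$ is nonincreasing. A locally integrable function $F$ on $\R^n$ belongs to $\BMO_\rho$ if
$$
\|F\|:=\sup_{B=B(x,r)}\frac1{\rho(r)}\fint_B|F-F_B|<\infty,
$$
where $F_B$ is the mean of $F$ on the ball $B$. The choice $\rho\equiv1$ gives the space $\BMO$ of \cite{JN}, and $\rho(r)=r^\alpha$ gives the H\"older classes \cite{Ca,Me}. The general scale was introduced by Spanne \cite{Sp}. Intermediate moduli arise in the description of the multipliers of $\BMO$ \cite{Ja}, and every function of vanishing mean oscillation lies in some $\BMO_\rho$ with $\rho(0+)=0$.

Given a set $E$ of positive measure and a function $f$ on $E$, put
$$
\|f\|_E:=\inf\{\|F\|:F=f\text{ a.e. on }E\},\qquad \inf\varnothing=\infty.
$$
Two questions, going back to Whitney \cite{Wh}, are asked of any such trace space. How can one decide whether $\|f\|_E<\infty$? And is there a \emph{bounded linear extension operator}, that is, a linear map $T$ on the trace space with $Tf=f$ a.e. on $E$ and $\|Tf\|\le\lambda\|f\|_E$?

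For H\"older classes, both questions have classical answers \cite{Mc,Wh}. For $\BMO$, Garnett and Jones \cite{GJ} treated functions taking two values. Wolff then showed that $f$ extends exactly when a small power of $e^f$ satisfies an $A_2$ condition with the integrals restricted to $E$, see \cite[Section IV.5]{GR}. His theorem was carried over to complete doubling spaces in \cite{KM}. Holden \cite{Ho} characterized the traces of $\VMO$ on bounded subsets of $\R^n$. He also took up the problem for $\BMO_\rho$ with a prescribed modulus, see \cite{HoT}, but to our knowledge no necessary and sufficient condition has been found.

Outside the H\"older case, linear operators have been constructed under geometric assumptions on the set. We mention uniform domains \cite{Jo,BD}, Lipschitz domains \cite{Va}, and Ahlfors regular sets \cite{BB}; see \cite{Sh} for related results on complemented subspaces of $\BMO$. The extensions of Wolff are nonlinear. For other spaces both outcomes occur: linear operators always exist for $C^m$ \cite{Fe}, and none exists for the boundary traces of $W^{1,1}$ \cite{Pe}.

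We answer both questions for arbitrary measurable sets. Wolff's condition uses one exponential mean of $f$ on each cube, and this is not enough when $\rho(0+)=0$, see Example \ref{ex:single}. We use instead an iterated mean $U_Q(f)$, formed over the dyadic subcubes of $Q$, in which the cubes of generation $k$ and size $r_k$ are averaged with the exponent $1/\rho_k$, where $\rho_k=\rho(r_k)$. See Definition \ref{def:U}.

\begin{theorem}\label{thm:trace}
Let $(X,d,\mu)$ be a doubling metric measure space, $\rho$ a modulus, and $E\subset X$ a set of positive measure. A measurable function $f:E\to\R$ is the restriction of a function in $\BMO_\rho(X)$ if and only if, for some $\lambda>0$,
\begin{equation}\label{eq:crit}
U_Q(f/\lambda)+U_{Q'}(-f/\lambda)\le\rho_k
\end{equation}
for all $k\in\Z$ and all neighbouring cubes $Q,Q'$ of generation $k$ that meet $E$ in positive measure. The infimum of such $\lambda$ is comparable to $\|f\|_E$, with constants depending only on the doubling constant.
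\end{theorem}

For $\rho\equiv1$, the iteration collapses and we recover Wolff's theorem. The same recursion, applied to the zero function on a set $A$, measures how sparse $A$ is near $Q$. It yields an explicit quantity $D_A(Q)$, which we call the depth of $A$ at $Q$, see Definition \ref{def:depth}.

\begin{theorem}\label{thm:linear}
Let $X=\R^n$, let $\rho$ be a modulus with $\rho(r)/r^\beta$ nonincreasing for some $0<\beta<1$, and let $|E|>0$. There is a bounded linear extension operator from $E$ if and only if there is $K\ge1$ with the following property. For all $k<m$ and every dyadic cube $Q$ of generation $k$, the union $\Gamma$ of the cubes $S\subset Q$ of generation $m$ with $D_E(S)\le(\rho_k+\dots+\rho_m)/K$ satisfies
\begin{equation}\label{eq:lin}
D_\Gamma(Q)\ge D_E(Q)/K.
\end{equation}
\end{theorem}

When $\rho\equiv1$, \eqref{eq:lin} reads $|\Gamma|\le e^{1-D_E(Q)/K}|Q|$. Roughly, wherever $E$ is sparse, it must not be spread evenly over too many scales.

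\begin{corollary}\label{cor:dich}
Let $\rho$ be as in Theorem \ref{thm:linear}. If $\int_0^r\rho(s)\,ds/s\le C\rho(r)$ for some $C$ and all $r$, then every set of positive measure in $\R^n$ admits a bounded linear extension operator. Otherwise, some open set admits none. In particular, Wolff's extension cannot in general be made linear.
\end{corollary}

Several of our tools have antecedents. Iterated means of this form appear in the Parisi formula \cite{Ta}. The maximal estimate in Proposition \ref{prop:insert} plays the role that the Coifman--Rochberg theorem \cite{CR} plays in Wolff's proof. Lemma \ref{lem:conv} uses the discrete convolution estimates and the local--global splitting of a maximal function from \cite{GK}; for the splitting, see also \cite{Be}.

Section \ref{sec:prelim} collects preliminaries. Sections \ref{sec:trace} and \ref{sec:linear} prove the two theorems, and Section \ref{sec:ex} contains examples and the proof of the corollary.

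\section{Preliminaries}\label{sec:prelim}

Throughout, $\mu$ is a Borel regular measure on the metric space $(X,d)$ with $0<\mu(B(x,2r))\le C_\mu\mu(B(x,r))<\infty$ for all $x$ and $r$. Functions are real-valued and $\rho$ is a fixed modulus. Unless stated otherwise, the constants $C$, $c$, and those implicit in $\lesssim$ and $\approx$, depend only on $C_\mu$.

\subsection{Dyadic cubes}

By \cite{Ch} and \cite[Theorem 2.2]{HK}, there are $0<\delta<1$ and countable Borel partitions $\cD_k$ of $X$, $k\in\Z$, such that $\cD_{k+1}$ refines $\cD_k$ and each $Q\in\cD_k$ satisfies
$$
B(z_Q,c\delta^k)\subset Q\subset B(z_Q,C\delta^k)
$$
for some point $z_Q$. We fix such a system. In $\R^n$ we take the usual half-open cubes and $\delta=1/2$. Each cube carries its generation $k$, and its subcubes are understood to have generation at least $k$. We write $Q_k(x)$ for the cube of $\cD_k$ containing $x$, and $Q^{(j)}$ for the ancestor of $Q$ in $\cD_j$. Set
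$$
r_k=\delta^k,\qquad\rho_k=\rho(r_k),\qquad s_k=\rho_k/r_k,\qquad\Delta(j,k)=\rho_j+\dots+\rho_k.
$$
Then $\rho_k$ is nonincreasing and $s_k$ is nondecreasing. Hence $\rho_k\approx\rho_{k+1}$ and
\begin{equation}\label{eq:Delta}
\Delta(j,k)\lesssim r_js_k,\qquad j\le k.
\end{equation}
Cubes $Q,Q'\in\cD_k$ are \emph{neighbours}, written $Q\sim Q'$, if $\dist(Q,Q')<r_k$. In particular, $Q\sim Q$. A cube has boundedly many neighbours and children, all of measure comparable to its own.

\subsection{Mean oscillation}

If $Q\in\cD_k$ and $Q'$ is a neighbour or a child of $Q$, then $|F_Q-F_{Q'}|\lesssim\rho_k\|F\|$. We will also use that $\|\phi\circ F\|\le2\operatorname{Lip}(\phi)\|F\|$, and that $|F|\le\rho(0+)$ implies $\|F\|\le2$.

For $x\in Q\in\cD_k$, let $F^*_Q(x)=\sup_{j\ge k}|F_{Q_j(x)}-F_Q|$. By Lebesgue's differentiation theorem, $|F-F_Q|\le F^*_Q$ a.e. on $Q$. The mean oscillation of $F$ on every subcube of $Q$ is at most $C\rho_k\|F\|$. The martingale John--Nirenberg inequality \cite[Chapter III]{Ga} therefore gives $c_0>0$ such that
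\begin{equation}\label{eq:JN}
\fint_Q\exp\big(c_0F^*_Q/\rho_k\big)\,d\mu\le2\qquad\text{whenever }\|F\|\le1.
\end{equation}

\begin{lemma}\label{lem:test}
Suppose that for every $k$ there is an $As_k$-Lipschitz function $G_k$ with $\fint_Q|G-G_k|\,d\mu\le A\rho_k$ for all $Q\in\cD_k$. Then $\|G\|\lesssim A$.
\end{lemma}

\begin{proof}
A ball $B$ of radius $r\in(r_{k+1},r_k]$ meets boundedly many cubes of $\cD_k$, each of measure comparable to $\mu(B)$. Thus $\fint_B|G-G_k|\,d\mu\lesssim A\rho_k$. Moreover, $G_k$ oscillates by at most $2A\rho_k$ on $B$, and $\rho_k\lesssim\rho(r)$.
\end{proof}

\subsection{Discrete convolutions}

In $\R^n$, fix for each $j$ a smooth nonnegative partition of unity $\{\varphi_S\}_{S\in\cD_j}$, with $\varphi_S$ supported in $2S$ and $|\nabla\varphi_S|\lesssim1/r_j$. Only neighbours of $Q_j(x)$ contribute at a point $x$. Put $F^{[j]}=\sum_{S\in\cD_j}F_S\varphi_S$.

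\begin{lemma}\label{lem:conv}
Let $\|F\|\le1$. Then $|F^{[j]}(x)-F_{Q_j(x)}|\lesssim\rho_j$ and $\|F^{[j]}\|\lesssim1$. For every $b\in\R$ and $k\le m$, the function $M=\max_{k\le j\le m}|F^{[j]}-b|$ satisfies $\|M\|\lesssim1$.
\end{lemma}

\begin{proof}
Subtracting $F_{Q_j(x)}$ from each coefficient gives the first bound, and also $|\nabla F^{[j]}|\lesssim s_j$. Hence $F^{[\min(i,j)]}$ is $Cs_i$-Lipschitz, and on $S\in\cD_i$ it differs from $F^{[j]}$ by at most $F^*_S+C\rho_i$. The same two statements hold for $\max_{k\le j\le m}|F^{[\min(i,j)]}-b|$ and $M$. Now apply \eqref{eq:JN} and Lemma \ref{lem:test}.
\end{proof}

\section{The Trace Theorem}\label{sec:trace}

\subsection{Iterated exponential means}

By H\"older's inequality, the mean $\tau\log\fint e^{V/\tau}$ of a function $V$ with values in $[-\infty,\infty]$ is nonincreasing in $\tau>0$. We call $\tau$ its parameter.

\begin{definition}\label{def:U}
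Let $f:E\to\R$ be measurable and $m\in\Z$. For $Q\in\cD_m$, set
$$
U^m_Q(f)=\rho_m\log\Big(\frac1{\mu(Q)}\int_{Q\cap E}e^{f/\rho_m}\,d\mu\Big).
$$
For $Q\in\cD_k$ with $k<m$, set recursively
\begin{equation}\label{eq:rec}
U^m_Q(f)=\rho_k\log\sum_{S\text{ child of }Q}\frac{\mu(S)}{\mu(Q)}\,e^{U^m_S(f)/\rho_k}.
\end{equation}
Since $\rho_{m+1}\le\rho_m$, these numbers increase with $m$. We define $U_Q(f)=\lim_{m\to\infty}U^m_Q(f)$.
\end{definition}

The limit again satisfies \eqref{eq:rec}, and it equals $-\infty$ exactly when $\mu(Q\cap E)=0$. For any $t$, we have $U_Q(f)\ge t+\rho_k\log\big(\mu(Q\cap\{f>t\})/\mu(Q)\big)$. Differentiating the sets $\{f>t\}$ for rational $t$ shows that
\begin{equation}\label{eq:bdry}
\liminf_{k\to\infty}U_{Q_k(x)}(f)\ge f(x)\qquad\text{for a.e. }x\in E.
\end{equation}

We first strengthen the John--Nirenberg inequality.

\begin{lemma}\label{lem:JN}
If $\|F\|\le c_0/2$ and $Q\in\cD_k$, then $U_Q(F|_E)\le F_Q+C\rho_k\|F\|$.
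\end{lemma}

\begin{proof}
We may take $E=X$. By \eqref{eq:JN} and Jensen's inequality,
\begin{equation}\label{eq:JN2}
\frac{\rho_j}2\log\fint_S\exp\big(2F^*_S/\rho_j\big)\,d\mu\le C\rho_j\|F\|,\qquad S\in\cD_j.
\end{equation}
Fix $m\ge k$. Let $k_0=k$, and let $k_{i+1}$ be the least $j>k_i$ with $\rho_j<\rho_{k_i}/2$. Let $k_p$ be the last of these integers not exceeding $m$, and put $\tau_i=\rho_{k_i}/2$.

Lowering a parameter increases the mean, and successive means with the same parameter combine into one. So for $S\in\cD_{k_i}$,
$$
U^m_S(F)\le\tau_i\log\fint_Se^{V_i/\tau_i}\,d\mu,
$$
where $V_p=F$ and $V_i(x)=U^m_{Q_{k_{i+1}}(x)}(F)$ for $i<p$. Downward induction on $i$, using \eqref{eq:JN2}, gives $U^m_S(F)\le F_S+C\|F\|\sum_{l=i}^p\rho_{k_l}$. For $i=0$, the sum is at most $2\rho_k$.
\end{proof}

\subsection{Insertion between supersolutions}

\begin{definition}
A function $u$ on the dyadic cubes, with values in $[-\infty,\infty)$, is a \emph{supersolution} if it is finite on at least one cube of each generation and
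$$
e^{u(Q)/\rho_k}\ge\sum_{S\text{ child of }Q}\frac{\mu(S)}{\mu(Q)}\,e^{u(S)/\rho_k},\qquad Q\in\cD_k.
$$
\end{definition}

Keeping one term of the sum and iterating, we find
\begin{equation}\label{eq:up}
u(Q)\le u(Q^{(j)})+C\Delta(j,k),\qquad Q\in\cD_k,\ j\le k.
\end{equation}
Since $\rho_j\le\rho_k$ for $j\ge k$, the function $e^{u/\rho_k}$ is a supermartingale on the subcubes of $Q\in\cD_k$. Hence the maximal subcubes $S$ of $Q$ with $u(S)>t$ satisfy
\begin{equation}\label{eq:Doob}
\sum_S\mu(S)\le e^{(u(Q)-t)/\rho_k}\mu(Q).
\end{equation}

\begin{proposition}\label{prop:insert}
Let $u,v$ be supersolutions with $u(Q)+v(Q')\le\rho_k$ for all $k$ and all neighbours $Q,Q'\in\cD_k$. Then there is $F$ with $\|F\|\lesssim1$ and
$$
u(Q)-C\rho_k\le F_Q\le-v(Q)+C\rho_k\qquad\text{for all }k\text{ and }Q\in\cD_k.
$$
\end{proposition}

\begin{proof}
Given $Q,Q'\in\cD_k$, let $j\le k$ be the largest integer with $r_j>\dist(Q,Q')$. Their ancestors in $\cD_j$ are neighbours, so \eqref{eq:up} and \eqref{eq:Delta} give
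$$
u(Q)+v(Q')\le Cr_js_k\le C\big(\rho_k+s_k\dist(Q,Q')\big).
$$
The distance between two cubes is at most $\dist(x,Q)+\dist(x,Q')+C r_k$ for any $x$. Thus, for a large constant $L$, the functions
\begin{align*}
a_k(x)&=\sup_{Q\in\cD_k}\big[u(Q)-L\rho_k-Ls_k\dist(x,Q)\big],\\
b_k(x)&=\inf_{Q\in\cD_k}\big[-v(Q)+L\rho_k+Ls_k\dist(x,Q)\big]
\end{align*}
satisfy $a_k\le b_k$. Both are therefore finite and $Ls_k$-Lipschitz.

We now move a function as little as possible at each generation, so as to keep it between these barriers:
\begin{equation}\label{eq:clamp}
g_k=\min\{b_k,\max\{a_k,g_{k-1}\}\},\qquad k\in\Z.
\end{equation}
To obtain a solution, start at $k_0$ with $g_{k_0}=a_{k_0}$. For fixed $k$, the resulting $g_k$ lies between $a_k$ and $b_k$ and increases as $k_0$ decreases, so we may let $k_0\to-\infty$. As $s_k$ is nondecreasing, $g_k$ is $Ls_k$-Lipschitz.

Let $F=\limsup_{k\to\infty}g_k$. For $m>k$, \eqref{eq:clamp} gives
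$$
\min\{g_k,b_{k+1},\dots,b_m\}\le g_m\le\max\{g_k,a_{k+1},\dots,a_m\}.
$$
Consequently,
\begin{equation}\label{eq:Fg}
|F-g_k|\le\Big(\sup_{j\ge k}a_j-a_k\Big)+\Big(b_k-\inf_{j\ge k}b_j\Big).
\end{equation}

We estimate the first term; the second is symmetric. Define
$$
N(x)=\sup\{u(S):S\in\cD_i,\ i\ge k,\ \dist(x,S)<r_i\}.
$$
Let $j\ge k$, $S\in\cD_j$ and $\ell=\dist(x,S)$. We bound $y=u(S)-Ls_j\ell$ in three cases. If $\ell<r_j$, then $y\le N(x)$. If $r_{i+1}\le\ell<r_i$ with $k\le i<j$, then \eqref{eq:up} and \eqref{eq:Delta} give, for $L$ large,
$$
y\le u(S^{(i)})+(Cr_i-Lr_{i+1})s_j\le N(x).
$$
If $\ell\ge r_k$, then $L\ell-Cr_k\ge0$, and so
$$
y\le u(S^{(k)})-(L\ell-Cr_k)s_j\le u(S^{(k)})-(L\ell-Cr_k)s_k\le a_k(x)+C'\rho_k.
$$
Thus $\sup_{j\ge k}a_j\le\max\{N,a_k+C\rho_k\}$.

Fix $Q\in\cD_k$ and let $u^*=\max_{R\sim Q}u(R)$, so that $u^*\le a_k+C\rho_k$ on $Q$. For $x\in Q$, the cubes defining $N(x)$ lie in neighbours of $Q$. If $u^*=-\infty$, then $N=-\infty$ on $Q$. Otherwise, $\{x\in Q:N(x)>u^*+t\}$ is covered by the $r_i$-neighbourhoods of the maximal subcubes $S\in\cD_i$ of these neighbours with $u(S)>u^*+t$. By doubling and \eqref{eq:Doob}, its measure is at most $Ce^{-t/\rho_k}\mu(Q)$. Integrating in $t>0$ and using \eqref{eq:Fg}, we obtain
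$$
\fint_Q|F-g_k|\,d\mu\lesssim\rho_k.
$$
Lemma \ref{lem:test} gives $\|F\|\lesssim1$. The bounds on $F_Q$ follow since $u(Q)-L\rho_k\le g_k\le-v(Q)+L\rho_k$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Suppose that $F$ extends $f$ and $\lambda\ge2\|F\|/c_0$. For neighbours $Q,Q'\in\cD_k$, Lemma \ref{lem:JN} gives
$$
U_Q(f/\lambda)+U_{Q'}(-f/\lambda)\le\lambda^{-1}\big(F_Q-F_{Q'}+C\rho_k\|F\|\big)\le C'\rho_k\|F\|/\lambda.
$$
So \eqref{eq:crit} holds for every $\lambda>C''\|F\|$.

Conversely, assume \eqref{eq:crit}, and put $u(Q)=U_Q(f/\lambda)$ and $v(Q)=U_Q(-f/\lambda)$. Taking $Q'=Q$ in \eqref{eq:crit} shows that neither takes the value $+\infty$. Hence Proposition \ref{prop:insert} applies. By \eqref{eq:bdry} and differentiation, the function $F$ it provides satisfies $|F-f/\lambda|\le C\rho(0+)$ a.e. on $E$. Redefining $F$ to be $f/\lambda$ on $E$ changes its seminorm by at most $2C$. Thus $\|f\|_E\lesssim\lambda$.
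\end{proof}

Let $\VMO(X)$ consist of the $\BMO$ functions whose mean oscillation tends to zero uniformly with the radius. It is the union of the spaces $\BMO_\rho(X)$ over bounded moduli with $\rho(0+)=0$, as one sees by taking concave majorants. We therefore obtain a trace theorem for $\VMO$ on possibly unbounded sets in any doubling space.

\begin{corollary}
A measurable function $f$ on $E$ extends to $\VMO(X)$ if and only if \eqref{eq:crit} holds for some $\lambda$ and some bounded modulus $\rho$ with $\rho(0+)=0$.
\end{corollary}

\section{Linear Extension Operators}\label{sec:linear}

In this section, $X=\R^n$ and $\rho(r)/r^\beta$ is nonincreasing. Constants may depend on $n$ and $\beta$. The assumption on $\rho$ implies
\begin{equation}\label{eq:reg}
\sum_{j\le k}s_j\lesssim s_k.
\end{equation}

\subsection{Depth}

\begin{definition}\label{def:depth}
For a measurable set $A$, let $H_A(Q)=-U_Q(0)\in[0,\infty]$, where $0$ is the zero function on $A$. The \emph{depth} of $A$ at $Q\in\cD_k$ is
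$$
D_A(Q)=\inf\{\Delta(j,k)+H_A(Q'):j\le k,\ Q'\sim Q^{(j)}\}.
$$
\end{definition}

For $\rho\equiv1$, we simply have $H_A(Q)=\log(|Q|/|Q\cap A|)$. We compare the depth with
$$
h_A(Q)=\rho_k+\sup\{F_Q:\|F\|\le1,\ F=0\text{ a.e. on }A\}.
$$
Both quantities are infinite if $|A|=0$.

\begin{lemma}\label{lem:depth}
We have $h_A(Q)\approx D_A(Q)$.
\end{lemma}

\begin{proof}
Assume $|A|>0$. Let $\|F\|\le1$ with $F=0$ on $A$, and let $Q'\sim Q^{(j)}$. Lemma \ref{lem:JN} applied to $-c_0F/2$ gives $F_{Q'}\lesssim H_A(Q')+\rho_j$. Since $F_Q\le F_{Q'}+C\Delta(j,k)$, we get $h_A(Q)\lesssim D_A(Q)$.

For the converse, let $v=-H_A$, and let $C$ be the constant in \eqref{eq:up}. Define
$$
u(Q^{(j)})=\big(D_A(Q)-\Delta(j,k)\big)\log2\qquad\text{for }j\le k.
$$
Put $u(S)=u(Q)-C\Delta(k,j)$ for subcubes $S\in\cD_j$ of $Q$ with $j>k$, and $u=-\infty$ on all other cubes. A child has at most half the measure of its parent, so $u$ is a supersolution. We have $u(S)+v(S')\le0$ for $S\sim S'$. For $S=Q^{(j)}$ this follows from the definition of $D_A$, and for subcubes of $Q$ it then follows from \eqref{eq:up} for $v$.

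Proposition \ref{prop:insert} and \eqref{eq:bdry} yield $F$ with $\|F\|\lesssim1$, $F_Q\ge D_A(Q)\log2-C\rho_k$, and $F\le C\rho(0+)$ a.e. on $A$. Testing with $(F-C\rho(0+))_+$ gives $D_A(Q)\lesssim h_A(Q)$.
\end{proof}

Increasing $K$ shrinks $\Gamma$ and weakens \eqref{eq:lin}. We may therefore replace $D$ by $h$ throughout the condition of Theorem \ref{thm:linear}, and we do so for the rest of this section. Write $h=h_E$. If $Q'$ is a neighbour or a child of $Q\in\cD_k$, then
\begin{equation}\label{eq:hlip}
|h(Q)-h(Q')|\lesssim\rho_k,\qquad\text{and so}\qquad h(Q)\approx h(Q').
\end{equation}
Also, $h(Q_k(x))\lesssim\rho_k$ for a.e. $x\in E$ and all large $k$, since $H_E(Q)\le\rho_k\log(|Q|/|Q\cap E|)$.

\subsection{Necessity}

We show that, when the condition fails, a linear operator must reproduce an oscillating function whose trace has very small seminorm.

\begin{proposition}\label{prop:nec}
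If there is a linear extension operator $T$ with bound $\lambda\ge1$, then the condition of Theorem \ref{thm:linear} holds with $K=C\lambda$.
\end{proposition}

\begin{proof}
Put $PF=T(F|_E)$. As $PF-F$ vanishes on $E$,
\begin{equation}\label{eq:P}
|(PF)_S-F_S|\le2\lambda h(S)\|F\|\qquad\text{for every cube }S.
\end{equation}
Fix $Q\in\cD_k$ and $m>k$, and let $\cG\subset\cD_m$ be the family of cubes forming $\Gamma$. Write $t=h(Q)$, $\sigma=h_\Gamma(Q)$ and $\Delta=\Delta(k,m)$. Suppose that $\sigma<t/K$, where $K$ is a large multiple of $\lambda$. Then $\cG\ne\varnothing$ and $\rho_k<t/K$.

\emph{Step 1: a measure on $\cG$.} Let $\|F\|\le1$ and $b=\min_{S\in\cG}F_S$. By Lemma \ref{lem:conv}, the function $(b-C\rho_m-F^{[m]})_+$ vanishes on $\Gamma$ and has seminorm at most $C$. Its mean on $Q$ is thus at most $C\sigma$, whence $b-F_Q\le C\sigma$.

So the convex set of vectors $(F_S-F_Q)_{S\in\cG}$, $\|F\|\le1$, misses the open convex set of vectors with all coordinates greater than $C\sigma$. Separating them gives a probability vector $(\nu_S)$ with $\sum_S\nu_S(F_S-F_Q)\le C\sigma\|F\|$ for all $F$. Applied to $|F-F_Q|$, this yields
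\begin{equation}\label{eq:nu}
\sum_{S\in\cG}\nu_S\fint_S|F-F_Q|\lesssim\sigma\|F\|.
\end{equation}

Choose $\Phi$ vanishing on $E$ with $\|\Phi\|\le1$ and $\Phi_Q\ge t/2$, and let $M=\max_{k\le j\le m}|\Phi^{[j]}-\Phi_Q|$. Then $M_Q\lesssim\rho_k$ by \eqref{eq:JN}, so Lemma \ref{lem:conv} and \eqref{eq:nu} give $\sum_S\nu_SM_S\lesssim\sigma<t/K$. Also $|\Phi_{S^{(j)}}-\Phi_Q|\le M_S+C\rho_k$ for $k\le j\le m$. Hence the cubes $S$ satisfying
\begin{equation}\label{eq:good}
\Phi_{S^{(j)}}\ge t/4\qquad\text{for all }k\le j\le m
\end{equation}
carry at least half of the mass of $\nu$. We remove the others from $\cG$ and renormalize $\nu$, which preserves \eqref{eq:nu}. Note that now $t/4\le\Phi_S\le h(S)\le\Delta/K$ for $S\in\cG$.

\emph{Step 2: choice of a generation.} For $R\in\cD_j$, take $0\le\psi_R\le1$ equal to $1$ on $R$, supported in $2R$, and with $|\nabla\psi_R|\lesssim1/r_j$. For $S\in\cG$, let $L_S=\sum_{j=k}^m\rho_j\psi_{S^{(j)}}$. By \eqref{eq:reg}, the terms with $j\le i$ sum to a $Cs_i$-Lipschitz function. The others have total integral at most $C\rho_ir_i^n$. So $\|L_S\|\lesssim1$ by Lemma \ref{lem:test}. Moreover, $L_S=\Delta$ on $S$ and $(L_S)_Q\lesssim\rho_k$. By \eqref{eq:P},
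$$
(PL_S)_S-(PL_S)_Q\ge\Delta-C\rho_k-C\lambda(h(S)+t)\ge\Delta/2.
$$
Average this with respect to $\nu$. By linearity, there is $j\in[k,m]$ with
\begin{equation}\label{eq:diag}
\sum_S\nu_S\big[(P\psi_{S^{(j)}})_S-(P\psi_{S^{(j)}})_Q\big]\ge1/2.
\end{equation}
Let $\mathcal R=\{S^{(j)}:S\in\cG\}$ and $F=\sum_{R\in\mathcal R}\epsilon_R\psi_R$, with independent random signs $\epsilon_R$. The left side of \eqref{eq:diag} is the expectation of $\sum_S\nu_S\epsilon_{S^{(j)}}[(PF)_S-(PF)_Q]$. For some choice of signs, \eqref{eq:nu} therefore gives
\begin{equation}\label{eq:big}
1\lesssim\sigma\|PF\|\le\sigma\lambda\|F|_E\|_E.
\end{equation}

\emph{Step 3: the trace of $F$ is small.} Let $\eta=\min\{1,(1-4\Phi/t)_+\}$. Then $\eta=1$ on $E$ and $\|\eta\|\lesssim1/t$. By \eqref{eq:good}, $\eta\le4|\Phi-\Phi_R|/t$ for each $R\in\mathcal R$, so that $\fint_{2R}\eta\lesssim\rho_j/t$. Also $|F|\lesssim1$ and $|\nabla F|\lesssim1/r_j$.

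Let $B=B(x,r)$ meet the support of $F$. If $r\ge r_j$, summing over the cubes $2R$ that meet $B$ gives $\fint_B|F\eta|\lesssim\rho_j/t\le\rho(r)/t$. If $r_{i+1}\le r<r_i$ with $i\ge j$, then $\eta_B\lesssim\Delta(j,i)/t\lesssim r_js_i/t$, and so
$$
\fint_B|F\eta-F(x)\eta_B|\lesssim\fint_B|\eta-\eta_B|+\frac r{r_j}\eta_B\lesssim\frac{\rho(r)}t.
$$
Thus $\|F|_E\|_E\le\|F\eta\|\lesssim1/t$. Now \eqref{eq:big} gives $1\lesssim\lambda/K$, a contradiction.
\end{proof}

\subsection{Sufficiency}

Assume the condition of Theorem \ref{thm:linear}. Constants may now depend on $K$. We first build, from $E$ alone, a weight that determines how quickly the extension may change at each cube.

Fix a starting generation $k_0$ and a large number $\tau$, to be chosen depending only on $n$ and $K$. All cubes of $\cD_{k_0}$ are \emph{roots}. Given a root $R\in\cD_k$ with $t=h(R)$, we define its \emph{successors}, which are again roots.
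\begin{itemize}
\item If $t\le\tau\rho_k$, then $R$ is \emph{shallow}. Its successors are the maximal proper subcubes $S\in\cD_j$ with $h(S)\ge2\tau\rho_j$.
\item Otherwise $R$ is \emph{deep}. Let $m>k$ be the least integer with $\Delta(k,m)\ge2Kt$, or $m=\infty$ if there is none. The successors are the maximal proper subcubes $S$ such that $h(S)\ge2t$, or $h(S)\le t/2$, or $S\in\cD_m$. Those with $h(S)<2t$ are called \emph{bad}.
\end{itemize}
The \emph{block} $\cB(R)$ consists of the proper subcubes of $R$ not strictly contained in a successor. Each cube of generation greater than $k_0$ lies in exactly one block. For $\tau$ large and $S\in\cB(R)\cap\cD_j$, \eqref{eq:hlip} gives
\begin{equation}\label{eq:block}
\begin{cases}
h(S)\lesssim\tau\rho_j&\text{if $R$ is shallow},\\
t/4\le h(S)\le3t\ \text{ and }\ \Delta(k,j)\lesssim t&\text{if $R$ is deep}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:weight}
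For $\tau$ large, there are numbers $w(S)\ge0$, vanishing outside the deep blocks, such that
\begin{equation}\label{eq:Carl}
\sum_{S\subset Q}w(S)|S|\lesssim\rho_j|Q|\qquad\text{for }Q\in\cD_j,\ j\ge k_0,
\end{equation}
and such that, for each bad successor $S$ of a deep root $R$,
\begin{equation}\label{eq:ramp}
\sum_{S\subset S'\subsetneq R}w(S')\ge\frac{h(R)}{8K}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R\in\cD_k$ be deep, $t=h(R)$ and $\sigma=t/(4K)$. Choose $\Psi_1$ vanishing on $E$ with $\|\Psi_1\|\le1$ and $(\Psi_1)_R\ge3t/4$. If $h(S)\le t/2$, then $(\Psi_1)_S\le t/2$.

Any other bad successor lies in $\cD_m$ and has $h(S)<2t\le\Delta(k,m)/K$. It is therefore contained in the set $\Gamma$ associated with $R$ and $m$. By hypothesis, for $\tau\ge4K$ there is $\Psi_2$ vanishing on $\Gamma$ with $\|\Psi_2\|\le1$ and $(\Psi_2)_R\ge t/(2K)$. If there are no such successors, take $\Psi_2=0$.

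For subcubes $S$ of $R$, put
$$
z(S)=\max_{S\subset S'\subset R}\ \max_{l=1,2}|(\Psi_l)_{S'}-(\Psi_l)_R|.
$$
Then $z(S)\ge\sigma$ on every bad successor. For $S\in\cB(R)$ with parent $\widehat S$, define
$$
w(S)=(z(S)-\sigma/2)_+-(z(\widehat S)-\sigma/2)_+.
$$
Telescoping gives \eqref{eq:ramp}. If $Q\in\cB(R)\cap\cD_j$ and $x\in Q$, it also shows that the sum of $w(S)$ over $S\in\cB(R)$ with $x\in S\subset Q$ is at most $C\rho_j+\max_l(\Psi_l)^*_Q(x)$. By \eqref{eq:JN},
\begin{equation}\label{eq:w1}
\sum_{S\in\cB(R),\,S\subset Q}w(S)|S|\lesssim\rho_j|Q|.
\end{equation}
For $x\in R$, the sum over all $S\in\cB(R)$ containing $x$ is at most $(\max_l(\Psi_l)^*_R(x)-\sigma/2)_+$. So \eqref{eq:JN} gives, with $\gamma=c_0/(16K)$,
\begin{equation}\label{eq:w2}
\sum_{S\in\cB(R)}w(S)|S|\lesssim\rho_ke^{-2\gamma t/\rho_k}|R|,\qquad\sum_{S\text{ bad}}|S|\lesssim e^{-2\gamma t/\rho_k}|R|.
\end{equation}

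For any root $R\in\cD_k$, set $\theta(R)=\max\{\tau,h(R)/\rho_k\}$ and $\pi(R)=\rho_ke^{-\gamma\theta(R)}|R|$. A successor $S$ that is not bad has $\theta(S)\ge2\theta(R)$. Together with \eqref{eq:w2}, this gives
$$
\sum_{S\text{ successor of }R}\pi(S)\le C\rho_ke^{-2\gamma\theta(R)}|R|\le\pi(R)/2,
$$
once $\tau$ is large. Hence the sum of $\pi(R)$ over all roots contained in $Q\in\cD_j$ is at most $2\rho_j|Q|$. Every subcube of $Q$ of generation greater than $k_0$ lies either in the block containing $Q$ or in the block of such a root. Thus \eqref{eq:Carl} follows from \eqref{eq:w1} and \eqref{eq:w2}.
\end{proof}

We fix $\tau$ from now on. Observe that \eqref{eq:Carl} implies $w(S)\lesssim\rho_j$ for $S\in\cD_j$.

On the functions vanishing on $E$, we have $|F_S|\le h(S)\|F\|$. Extend the functional $F\mapsto F_S$ from this subspace by the Hahn--Banach theorem, and subtract the extension from $F\mapsto F_S$. We obtain a linear functional $p_S$ on $\BMO_\rho$ that depends only on $F|_E$ and satisfies
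\begin{equation}\label{eq:pS}
|p_S(F)-F_S|\le h(S)\|F\|.
\end{equation}
Let $\alpha(S)=1$ on $\cD_{k_0}$ and on shallow blocks. On deep blocks, let
$$
\alpha(S)=\min\{1,\Lambda w(S)/h(S)\},\qquad\Lambda=24K\log8.
$$
Put $\kappa(S)=\max_{S'\sim S}\alpha(S')$, and define
\begin{equation}\label{eq:filter}
g_{k_0}=\sum_{S\in\cD_{k_0}}p_S(F)\varphi_S,\qquad g_j=g_{j-1}+\sum_{S\in\cD_j}\kappa(S)\varphi_S\,\big(p_S(F)-g_{j-1}\big).
\end{equation}
Each $g_j$ depends linearly on $F|_E$.

\begin{lemma}\label{lem:filter}
Let $\|F\|\le1$ and $k_0\le k\le m$. Then, for all $x$ and all $Q\in\cD_k$,
\begin{align}
|g_k(x)-F_{Q_k(x)}|&\lesssim h(Q_k(x)),\label{eq:f1}\\
|\nabla g_k(x)|&\lesssim s_k+h(Q_{k_0}(x))/r_{k_0},\label{eq:f2}\\
\fint_Q|g_m-g_k|&\lesssim\rho_k.\label{eq:f3}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$, and write $Q_j=Q_j(x)$, $h_j=h(Q_j)$ and $e_j=|g_j(x)-F_{Q_j}|$. The number $\xi_j=\sum_{S\in\cD_j}\kappa(S)\varphi_S(x)$ lies in $[\alpha(Q_j),1]$. By \eqref{eq:pS} and \eqref{eq:hlip}, $|p_S(F)-F_{Q_j}|\le C_1h_j$ for $S\sim Q_j$. Hence $e_{k_0}\le C_1h_{k_0}$ and
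$$
e_j\le(1-\xi_j)(e_{j-1}+C\rho_j)+\xi_jC_1h_j.
$$
In particular, $e_j\le C_1h_j$ on shallow blocks.

Suppose that $Q_i$ is a deep root, $t=h_i$, and $Q_j\in\cB(Q_i)$. Since $h_j\le3t$,
$$
(e_j-3C_1t)_+\le(1-\alpha(Q_j))(e_{j-1}-3C_1t)_++C\rho_j.
$$
Iterating and using \eqref{eq:block}, we get
$$
e_j\le e_i\prod_{l=i+1}^j(1-\alpha(Q_l))+C_2t.
$$
If $Q_j$ is a bad successor, then \eqref{eq:ramp} bounds the product by $e^{-\Lambda/(24K)}=1/8$.

Let $A=\max\{C_1,8C_2\}$ and assume that $e_i\le At$. Then $e_j\le2At\le8Ah_j$ throughout the block. At a successor that is not bad, $e_j\le2At\le Ah_j$. At a bad successor, $e_j\le At/4\le Ah_j$. By induction, $e_j\le Ah_j$ at every root, and \eqref{eq:f1} follows. Consequently,
\begin{equation}\label{eq:innov}
|p_S(F)-g_{j-1}(x)|\lesssim h_j\qquad\text{for }S\sim Q_j,\ j>k_0.
\end{equation}

Consider the cubes within two neighbour steps of $Q_j$, and let $W_j(x)\lesssim\rho_j$ be the sum of $w$ over them. Call $j>k_0$ \emph{shallow at $x$} if one of them lies in a shallow block. In that case $h_j\lesssim\rho_j$. Otherwise, $\kappa(S)h_j\lesssim W_j(x)$ for all $S\sim Q_j$. In both cases $\kappa(S)h_j\lesssim\rho_j$.

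Differentiating \eqref{eq:filter} and using \eqref{eq:innov}, we find
$$
|\nabla g_j(x)|\le(1-\xi_j)|\nabla g_{j-1}(x)|+Cs_j.
$$
Since $|\nabla g_{k_0}(x)|\lesssim h_{k_0}/r_{k_0}$, \eqref{eq:f2} follows from \eqref{eq:reg}.

Finally, $|g_j(x)-g_{j-1}(x)|$ is always at most $C\rho_j$, and it is at most $CW_j(x)$ if $j$ is not shallow at $x$. Let $x\in Q$. If there are shallow indices in $(k,m]$, let $j_1$ and $j_2$ be the first and the last. By \eqref{eq:f1},
$$
|g_{j_2}(x)-g_{j_1}(x)|\le e_{j_1}+e_{j_2}+2F^*_Q(x)\lesssim\rho_k+F^*_Q(x).
$$
Summing the increments outside $(j_1,j_2]$, we obtain in all cases
$$
|g_m-g_k|\lesssim\rho_k+F^*_Q+\sum_{j>k}W_j\qquad\text{on }Q.
$$
Now \eqref{eq:f3} follows from \eqref{eq:JN} and from \eqref{eq:Carl}, applied to the cubes within two neighbour steps of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Necessity is Proposition \ref{prop:nec}. For sufficiency, let $\|F\|\le1$, and write $g_k^N$ for the functions \eqref{eq:filter} with $k_0=-N$. We have
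$$
h(Q_{-N}(x))\lesssim h(Q_0(x))+\Delta(-N,0)\lesssim h(Q_0(x))+\rho_0r_{-N}^\beta.
$$
So the last term in \eqref{eq:f2} tends to zero as $N\to\infty$, uniformly on bounded sets.

Fix $Q\in\cD_0$. For large $N$, \eqref{eq:f2} and \eqref{eq:f3} show that $g_N^N$ has mean oscillation at most $C\rho_0$ on every subcube of $Q$. By \eqref{eq:f1} and \eqref{eq:f3}, its mean on $Q$ is bounded. The John--Nirenberg inequality then shows that $(g_N^N)$ is bounded in $L^2(Q)$.

Fix a free ultrafilter on $\mathbb N$. Let $G$ be the weak $L^2_{\rm loc}$ limit of $g_N^N$ along it, so that $G$ depends linearly on $F|_E$. Let $G_k$ be the limit of $g_k^N$ along the same ultrafilter. By \eqref{eq:f1} and \eqref{eq:f2}, this limit is locally uniform and $G_k$ is $Cs_k$-Lipschitz. By \eqref{eq:f3} and weak lower semicontinuity, $\fint_S|G-G_k|\lesssim\rho_k$ for $S\in\cD_k$. Lemma \ref{lem:test} gives $\|G\|\lesssim1$.

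Moreover, \eqref{eq:f1} gives $\fint_S|G-F|\lesssim h(S)$ for every cube $S$. Hence $|G-F|\lesssim\rho(0+)$ a.e. on $E$. Define $T(F|_E)$ to be $F$ on $E$ and $G$ elsewhere. This is a linear extension operator, and $\|T(F|_E)\|\lesssim\|F\|$ by homogeneity. Taking the infimum over all extensions $F$ completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that the iteration in Theorem \ref{thm:trace} cannot be dropped.

\begin{example}[One exponential mean is not enough]\label{ex:single}
Let $X=\R$, $\rho(0+)=0$ and $N\ge4$. Choose $m\ge1$ with $N\rho_m\le\rho_0$. Let $E$ be the union of the intervals $[ir_m,ir_m+r_{m+N})$, $0\le i<2^m$, and let $f=N\rho_0ir_m/4$ on the $i$th interval. We claim that
$$
U^k_Q(f)+U^k_{Q'}(-f)\le0\qquad\text{for all }k\text{ and all neighbours }Q,Q'\in\cD_k.
$$
If $k\ge m+2$, then $f$ is constant on $E\cap(Q\cup Q')$, and the claim is clear. If $k\le m+1$, then $f$ varies on this set by at most $N\rho_0\min\{1,r_k\}\le N\rho_k$, while $E$ has density at most $2^{1-N}$ in each cube. The sum is then at most $N\rho_k-2(N-1)\rho_k\log2\le0$.

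On the other hand, if $F$ extends $f$, then $|f-F_S|\lesssim N\rho_m\|F\|$ on $S\cap E$ for $S\in\cD_m$. Averaging over the cubes $S$ in each half of $[0,1)$ gives $N\rho_0/8\lesssim(\rho_0+N\rho_m)\|F\|$. Thus $\|f\|_E\gtrsim N$, with $N$ arbitrary.
\end{example}

\begin{example}[An open set with no linear extension operator]\label{ex:open}
Let $\rho$ be as in Theorem \ref{thm:linear}, and suppose that for every $N$ there is $k=k_N$ with $\rho_{k+N^2+N}>\rho_k/2$. Choose cubes $Q_N\in\cD_{k_N}$ so far apart that the closed dilates $2^{N+2}Q_N$ are disjoint, and put $m=k+N^2$. In each subcube $S\in\cD_m$ of $Q_N$, select the interior of one cube of generation $m+N$. Let $E$ be the union of all the selected cubes, over all $N$.

For these $S$, the recursion \eqref{eq:rec} gives
$$
H_E(S)=n\log2\cdot\Delta(m,m+N-1)\in[N\rho_k/3,\ nN\rho_k].
$$
Thus $D_E(S)\lesssim N\rho_k$, whereas $\Delta(k,m)\ge N^2\rho_k/2$. Given $K$, it follows that $\Gamma=Q_N$ for large $N$, and so $D_\Gamma(Q_N)=\rho_k$.

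If $k-N\le j\le k$, the neighbours $Q'$ of $Q_N^{(j)}$ meet $E$ only inside $Q_N$. The value of $H_E$ on a cube is at least its minimum over the children, so $H_E(Q')\ge N\rho_k/3$. If $j<k-N$, then $\Delta(j,k)\ge N\rho_k$. Therefore $D_E(Q_N)\ge N\rho_k/3$, and \eqref{eq:lin} fails for large $N$. By Theorem \ref{thm:linear}, $E$ admits no bounded linear extension operator.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
The integral condition is equivalent to $\Delta(k,m)\le C_\rho\rho_k$ for some $C_\rho$ and all $k\le m$. Suppose that it holds. If $\Gamma$ is empty, then \eqref{eq:lin} is trivial. If $\Gamma$ contains one of its defining cubes $S$, then Lemma \ref{lem:depth} and \eqref{eq:hlip} give
$$
D_E(Q)\lesssim D_E(S)+\Delta(k,m)\le2C_\rho\rho_k\le2C_\rho D_\Gamma(Q).
$$
So Theorem \ref{thm:linear} applies to every $E$.

If there were an integer $J$ with $\rho_{k+J}\le\rho_k/2$ for all $k$, then $\Delta(k,m)\le2J\rho_k$. Hence, when the integral condition fails, the hypothesis of Example \ref{ex:open} is satisfied.
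\end{proof}

\end{document}
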